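\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.6cm,right=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathcal N}

\title{A short proof of linear progress for tame Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldsborough and Sisto proved that tame Markov chains make linear progress in a hyperbolic space, with exponential decay, for two classes of group actions: those with a super-divergent element, and certain actions on trees with edge stabilisers of subexponential growth. We give an elementary proof that treats both classes at once. It works directly with the distance from the starting point, and it replaces the theory of projection complexes by a count of record and ladder times. We also recover their central limit theorem for random walks on groups quasi-isometric to such groups.
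\end{abstract}

\maketitle

\section{Introduction}

The image of a random walk under a bijective quasi-isometry is a Markov chain whose transition probabilities are in general not invariant under the group. Goldsborough and Sisto \cite{GS} introduced \emph{tame} Markov chains in order to study such images. Their main theorem says that, for suitable actions on hyperbolic spaces, a tame chain escapes at linear speed. The purpose of this paper is to give a simpler proof of that theorem.

The hypotheses on the action are recalled below as Assumptions \ref{as:div} and \ref{as:tree}. The examples given in \cite{GS} include:
\begin{itemize}
\item non-elementary relatively hyperbolic groups, acting on their coned-off Cayley graphs,
\item fundamental groups of non-geometric graph manifolds and many right-angled Artin groups, acting on Bass--Serre trees.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.2]{GS}}]\label{thm:main}
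Suppose that the action of a finitely generated group $G$ on a hyperbolic space $(X,d)$ satisfies Assumption \ref{as:div} or Assumption \ref{as:tree}. For every tame Markov chain $(w^o_n)$ on $G$ and every $x_0\in X$ there is $C>0$ such that, for all $o\in G$ and $n\geq 0$,
\[
\PP\big[d(ox_0,w^o_nx_0)\geq n/C\big]\geq 1-Ce^{-n/C}.
\]
\end{theorem}

The only facts about general hyperbolic spaces that our proof quotes are the four-point inequality and the Morse lemma. It makes no use of the WPD condition, so in Assumption \ref{as:tree} any loxodromic element would do.

The same method gives the principal application in \cite{GS}.

\begin{theorem}[{\cite[Theorem 1.1]{GS}}]\label{thm:clt}
Let $H$ be a finitely generated group, not virtually cyclic, which is quasi-isometric to a group as in Theorem \ref{thm:main}. Let $d_H$ be a word metric on $H$, and let $(Z_n)$ be a random walk driven by a measure whose support is finite and generates $H$ as a semigroup. Then there are $L,\sigma>0$ such that $(d_H(1,Z_n)-Ln)/(\sigma\sqrt n)$ converges in law to a standard Gaussian.
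\end{theorem}

The simple random walk on $\mathbb Z$ shows that virtually cyclic groups have to be excluded here.

\subsection*{Literature on linear progress}
For random walks, linear progress with exponential decay was established in various degrees of generality by Maher--Tiozzo \cite{MT}, Mathieu--Sisto \cite{MS}, Sunderland \cite{Sun} and Gou\"ezel \cite{Gou}. These proofs use independence of the increments. Chawla, Choi, He and Rafi \cite{CCHR} adapted Gou\"ezel's pivoting to prove a central limit theorem for groups with a superlinear-divergent geodesic, again working with random walks only.

For tame Markov chains, the only earlier proof of Theorem \ref{thm:main} that we know is the original one. It measures progress by a sum of large projections onto the cosets of a virtually cyclic subgroup. Controlling that sum takes the modified projections of \cite{BBFS}, the ordering of cosets from \cite{BBF}, and geometric separation from \cite{DGO}. The central step \cite[Proposition 5.1]{GS} is an exponential tail bound, uniform in time, on the part of the sum that the chain undoes, and it is proved separately under each assumption. The later extension to quasi-homogeneous chains on hierarchically hyperbolic groups \cite{GHPS} goes through the same bound. We need none of these ingredients.

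\subsection*{Idea of the proof}
Let $h$ be the distance in $X$ from the starting point, and let $g$ be the loxodromic element given by the assumptions. From any position $p$, the function $h$ increases in one of the two directions along $p\langle g\rangle$. With probability at least $\epsilon^L$ the chain moves by $g^{\pm L}$ in that direction, in time $O(L)$. With probability at least $1/2$, the time needed to undo this move is then superexponential in $L$.

Thus from every position there is a probability $\kappa=\epsilon^L/2$ of making a gain that lasts far longer than $\kappa^{-2}$. This finite-time statement is already enough. Over $N$ blocks of time, the expected number of lasting gains is at least $\kappa N$, while the expected number of new minima of $h$ is at most $1/\kappa$. So $h$ has uniformly positive drift (Lemma \ref{lem:drift}).

The comparison between the times needed to create and to undo a projection is due to Goldsborough and Sisto. In particular, Proposition \ref{prop:slow} is a one-axis version of the arguments in \cite[Lemmas 5.2 and 5.3, Subsection 5.2]{GS}. Record and ladder times are classical \cite[Chapter XII]{Fel}, and similar times underlie regeneration arguments such as \cite{SZ}. The passage from uniform drift to an exponential bound is also standard, see \cite[Section 9]{MS} and \cite{Sun}. What is new is the reduction of the theorem to a one-axis estimate by means of Lemma \ref{lem:drift}, together with the common treatment of the two assumptions.

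\subsection{Outline of the paper}
Section \ref{sec:prelim} contains definitions and one lemma of hyperbolic geometry. In Section \ref{sec:assump} we reduce the two assumptions to a single condition. Section \ref{sec:geom} shows that the projection of a tame chain to an axis moves slowly, and Section \ref{sec:prob} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:appl} is needed only for Theorem \ref{thm:clt}.

\section{Projections and tame Markov chains}\label{sec:prelim}

\subsection{Basic definitions}
Throughout, $G$ is a finitely generated group with a word metric $d_G$. We write $B(r)$ for the closed ball of radius $r$ about the identity, and $\NN_r(Y)$ for the closed $r$-neighbourhood of $Y\subseteq G$. We say that $Y$ has \emph{subexponential growth} if $\#(Y\cap B(n))\leq e^{o(n)}$. A \emph{path} is an edge path in the Cayley graph, viewed as a sequence of vertices.

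The group acts by isometries on a geodesic hyperbolic space $(X,d)$ with basepoint $x_0$. For $x,y\in G$ we put $d_X(x,y)=d(xx_0,yx_0)$, which is at most a constant multiple of $d_G(x,y)$. We use hyperbolicity in the form of the four-point inequality \cite[III.H.1.20--1.22]{BH}:
\[
d(z_1,z_2)+d(z_3,z_4)\leq\max\{d(z_1,z_3)+d(z_2,z_4),\ d(z_1,z_4)+d(z_2,z_3)\}+2\delta .
\]

An element $g$ is \emph{loxodromic} if $k\mapsto g^kx_0$ is a quasi-isometric embedding of $\mathbb Z$. The Morse lemma \cite[III.H.1.7]{BH} then gives $M$ such that each geodesic $[g^ix_0,g^jx_0]$, $i\leq j$, is within Hausdorff distance $M$ of $\{g^kx_0:i\leq k\leq j\}$. The element $g$ is \emph{WPD} if for all $z\in X$ and $c>0$ there is $N\geq 1$ such that only finitely many elements of $G$ move both $z$ and $g^Nz$ by less than $c$.

\subsection{Projection to an axis}
Let $g$ be loxodromic. A \emph{foot} of $x\in G$ is an integer $k$ minimising $d_X(x,g^k)$. We choose a foot $\pi(x)$ for one element $x$ of each right coset of $\langle g\rangle$, and extend this choice to $\pi\colon G\to\mathbb Z$ by the rule
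\begin{equation}\label{eq:equiv}
\pi(g^kx)=k+\pi(x).
\end{equation}
The next lemma is the familiar fact that points with distant projections are joined by way of the axis (compare, for instance, \cite[Section 2]{FT}).

\begin{lemma}\label{lem:axis}
There are $E\geq 1$ and an integer $R\geq 1$ with the following property. If $j-i\geq R$, then $d_X(g^i,g^j)\geq 2E$, and whenever $x$ has a foot $\leq i$ and $y$ has a foot $\geq j$ we have
\[
d_X(x,y)\geq d_X(x,g^i)+d_X(g^i,g^j)+d_X(g^j,y)-E.
\]
In particular, two feet of the same element differ by less than $R$.
\end{lemma}

\begin{proof}
Put $E=10\delta+8M+1$, and choose $R$ so that $D:=d_X(g^i,g^j)\geq 2E$ whenever $j-i\geq R$. Let $k\leq i$ be a foot of $x$, and write $z=xx_0$, $u=g^kx_0$, $v=g^jx_0$. By continuity there is $m\in[u,v]$ with $d(z,u)+d(m,v)=d(z,v)+d(m,u)$. The four-point inequality gives
\[
d(z,m)+d(u,v)\leq\tfrac12\big(d(z,u)+d(z,v)+d(u,v)\big)+2\delta.
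\]
Since $k$ is a foot, $d(z,m)\geq d(z,u)-M$, and so $d(z,v)\geq d(z,u)+d(u,v)-4\delta-2M$. As $g^ix_0$ is within $M$ of $[u,v]$, it follows that
\[
d_X(x,g^j)\geq d_X(x,g^i)+D-4(\delta+M).
\]
Symmetrically, $d_X(y,g^i)\geq d_X(y,g^j)+D-4(\delta+M)$. Add these and apply the four-point inequality again. With $\Sigma=d_X(x,g^i)+d_X(g^j,y)$ we obtain
\[
\Sigma+2D-E\leq\max\{\Sigma,\ d_X(x,y)+D\}.
\]
The left side exceeds $\Sigma$, so $d_X(x,y)\geq\Sigma+D-E$. For the last assertion take $x=y$.
\end{proof}

\subsection{Tame Markov chains}
Given a time-homogeneous Markov chain with state space $G$, we write $w^p_n$ for its position at time $n$ when it starts from $p$.

\begin{definition}[{\cite[Definition 2.5]{GS}}]\label{def:tame}
The chain is \emph{tame} if it has the following three properties.
\begin{enumerate}
\item {\bf (Bounded jumps)} For some integer $K\geq 1$, every step has $d_G$-length at most $K$.
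\item {\bf (Non-amenability)} For some $A>0$ and $\rho<1$, we have $\PP[w^p_n=q]\leq A\rho^n$ for all $p,q,n$.
\item {\bf (Irreducibility)} For each $s\in G$ there are $\epsilon_s,K_s>0$ such that $\max_{k\leq K_s}\PP[w^p_k=ps]\geq\epsilon_s$ for all $p$.
\end{enumerate}
\end{definition}

Applying irreducibility $L$ times in succession with $s=g^{\pm1}$, we find $\epsilon\in(0,1]$ and an integer $U\geq 1$ such that
\begin{equation}\label{eq:move}
\max_{k\leq UL}\PP\big[w^p_k=pg^{\xi L}\big]\geq\epsilon^L\qquad\text{for all }p\in G,\ \xi\in\{\pm1\},\ L\geq 1.
\end{equation}

\section{The assumptions}\label{sec:assump}

We now recall the two hypotheses of \cite[Section 4]{GS} and extract what they have in common.

\begin{assumption}\label{as:div}
The group $G$ contains a \emph{super-divergent} element. This is a loxodromic $g$ for which there are a choice of feet $\pi_0\colon G\to\mathbb Z$, a constant $\theta_0$ and a function $f$ with $f(r)/r\to\infty$ as follows: if a path from $x$ to $y$ avoids $\NN_r(\langle g\rangle)$ and $d_G(g^{\pi_0(x)},g^{\pi_0(y)})>\theta_0$, then its length exceeds $f(r)$.
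\end{assumption}

\begin{assumption}\label{as:tree}
The space $X$ is the Bass--Serre tree of a graph of groups decomposition of $G$ whose edge groups have subexponential growth as subsets of $G$, and some element of $G$ is loxodromic and WPD.
\end{assumption}

The common condition is super-divergence in which the set to be avoided may be larger than $\langle g\rangle$.

\begin{definition}\label{def:rel}
A loxodromic $g$ is \emph{relatively super-divergent} if there are a set $Y\subseteq G$ of subexponential growth and an integer $\theta\geq 1$ with the following property. For each $a>0$ and all $r$ large enough in terms of $a$, the endpoints $x,y$ of any path of length at most $ar$ avoiding $\NN_r(Y)$ satisfy $|\pi(x)-\pi(y)|\leq\theta$.
\end{definition}

\begin{lemma}\label{lem:unify}
Under Assumption \ref{as:div}, the element $g$ is relatively super-divergent, with $Y=\langle g\rangle$. Under Assumption \ref{as:tree}, every loxodromic $g$ is relatively super-divergent when $x_0$ is a vertex of its axis.
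\end{lemma}

\begin{proof}
In the first case, $d_G(1,g^k)$ grows linearly in $|k|$ because $g$ is loxodromic. So $Y$ has linear growth, and $d_G(g^i,g^j)\leq\theta_0$ bounds $|i-j|$. It remains to note that $f(r)\geq ar$ for large $r$, and that $|\pi-\pi_0|<R$ by Lemma \ref{lem:axis}.

In the second case, the point of the axis closest to $xx_0$ is within half a translation length of $g^{\pi(x)}x_0$. As $X$ is a tree,
\begin{equation}\label{eq:tree}
\pi(x)<k<\pi(y)\quad\Longrightarrow\quad g^kx_0\in[xx_0,yx_0].
\end{equation}
Let $e$ be the first edge of $[x_0,gx_0]$. Its stabiliser $G_e$ fixes $x_0$ and, being conjugate to an edge group, has subexponential growth. Put $Y=\langle g\rangle G_e$. If $x=g^ku\in B(n)$ with $u\in G_e$, then $|k|\leq d_X(1,x)=O(n)$, and hence $d_G(1,u)=O(n)$. Thus $Y$ has subexponential growth.

Only finitely many edges lie on the segments $[x_0,sx_0]$ with $s\in B(1)$. Hence there is a finite set $F\subseteq G$ such that $g^ke\subseteq[xx_0,xsx_0]$ implies $x^{-1}g^k\in FG_e$, and so $x\in YF^{-1}$. Therefore, for large $r$, if a path from $x$ to $y$ avoids $\NN_r(Y)$ then $[xx_0,yx_0]$ contains no edge $g^ke$. By \eqref{eq:tree} this forces $|\pi(x)-\pi(y)|\leq 2$.
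\end{proof}

\section{Geometric arguments}\label{sec:geom}

In this section and the next we fix a tame chain and a relatively super-divergent element $g$, with $Y$ and $\theta$ as in Definition \ref{def:rel}. The following proposition says that, with probability at least $1/2$, the projection of the chain to an axis moves only $o(\log t)$ in time $t$.

\begin{proposition}\label{prop:slow}
For every integer $a\geq 2$ there is an integer $b\geq 0$ such that, for all $q\in G$ and all integers $j\geq 0$,
\[
\PP\big[\,|\pi(q^{-1}w^q_t)|\leq b+\theta j\ \text{ for all }t\leq a^j\,\big]\geq\tfrac12 .
\]
\end{proposition}

\begin{proof}
Put $u_t=q^{-1}w^q_t$ and $S=\#B(1)$, and fix $\eta\in(0,1)$ with $S^\eta\rho<1$. Since $u_t\in B(Kt)$, non-amenability gives, for $t\geq 1$,
\[
\PP\big[d_G(u_t,Y)\leq\eta t+K\big]\leq\#\big(Y\cap B(3Kt)\big)\,S^{\eta t+K}A\rho^t .
\]
The right side is summable in $t$ and does not depend on $q$. So for every large integer $t_0$, with probability at least $1/2$ we have $d_G(u_t,Y)>\eta t+K$ for all $t\geq t_0$.

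Suppose that this event occurs, and let $t_0\leq t\leq t'\leq at$. Joining $u_t,u_{t+1},\dots,u_{t'}$ by geodesics gives a path of length at most $(Ka/\eta)\cdot\eta t$ that avoids $\NN_{\eta t}(Y)$. If $t_0$ was chosen large enough in terms of $Ka/\eta$ and $\eta$, Definition \ref{def:rel} yields $|\pi(u_t)-\pi(u_{t'})|\leq\theta$. Let $b$ be the maximum of $|\pi|$ on the finite set $B(Kt_0)$. By induction on $j$, we get $|\pi(u_t)|\leq b+\theta j$ for all $t\leq a^jt_0$.
\end{proof}

\section{Probabilistic arguments}\label{sec:prob}

\subsection{A finite-time criterion}
The next lemma holds for any Markov chain on a countable set. It says that a small chance of gaining one unit gives linear growth, provided that the gain lasts long enough.

\begin{lemma}\label{lem:drift}
Let $h\colon G\to\mathbb R$ change by at most $J\geq 1$ at each step of the chain. Suppose that the integers $\ell,N\geq 1$ and the number $\kappa\in(0,1]$ satisfy $\kappa^2N\geq J\ell+1$ and
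\begin{equation}\label{eq:gain}
\PP\big[h(w^p_t)\geq h(p)+1\ \text{ for all }\ell\leq t\leq N\ell\big]\geq\kappa\qquad\text{for all }p\in G.
\end{equation}
Then there is $C=C(J,\ell,N)$ such that
\begin{equation}\label{eq:linear}
\PP\big[h(w^p_n)-h(p)\leq n/C\big]\leq Ce^{-n/C}\qquad\text{for all }p\in G,\ n\geq 0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $p$, and put $h_i=h(w^p_{i\ell})$ for $0\leq i\leq N$. Call $i$ a \emph{record time} if $h_i<h_j$ for all $0\leq j<i$, and a \emph{ladder time} if $h_j\geq h_i+1$ for all $i<j\leq N$. By \eqref{eq:gain} and the Markov property, $i$ is a ladder time with probability at least $\kappa$ conditionally on the chain up to time $i\ell$.

The sequence $(h_i)$ rises by at least $1$ from each ladder time to the next, and $N$ is a ladder time. So $h_N-\min_ih_i$ is at least the number of ladder times less than $N$, and
\[
\EE\big[h_N-\min_ih_i\big]\geq\kappa N .
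\]
At most one time is both a record time and a ladder time, and being a record time depends only on the past. Hence
\[
1\geq\sum_i\PP[i\text{ is a record time and a ladder time}]\geq\kappa\,\EE[\text{number of record times}].
\]
The running minimum of $(h_i)$ drops only at record times, each time by at most $J\ell$. Thus $\EE[h_0-\min_ih_i]\leq J\ell/\kappa$, and
\[
\EE[h_N-h_0]\geq\kappa N-J\ell/\kappa\geq 1 .
\]

Now put $m=N\ell$ and $\lambda=1/(2J^2m^2)$. We have $|h_N-h_0|\leq Jm$, and $e^{-s}\leq 1-s+s^2$ for $|s|\leq 1$. So for every $p$,
\[
\EE\big[e^{-\lambda(h(w^p_m)-h(p))}\big]\leq 1-\lambda+\lambda^2J^2m^2\leq e^{-\lambda/2}.
\]
Applying this to $\lfloor n/m\rfloor$ consecutive blocks of $m$ steps gives
\[
\EE\big[e^{-\lambda(h(w^p_n)-h(p))}\big]\leq e^{\lambda Jm}e^{-\lambda\lfloor n/m\rfloor/2}\leq e^{1-\lambda n/(2m)}.
\]
By Markov's inequality, $\PP[h(w^p_n)-h(p)\leq n/(4m)]\leq e^{1-\lambda n/(4m)}$. We can take $C=4m/\lambda$.
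\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We check the criterion for any function that, seen from any point, increases towards one end of the axis through that point.

\begin{proposition}\label{prop:climb}
For all integers $J,Q\geq 1$ there is $C$ such that \eqref{eq:linear} holds for every $h\colon G\to\mathbb R$ that changes by at most $J$ at each step of the chain and satisfies:
\begin{equation}\label{eq:up}
\text{for each $p\in G$ there is $\xi\in\{\pm1\}$ such that $h(py)\geq h(p)+1$ whenever $\xi\pi(y)\geq Q$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $\epsilon,U$ be as in \eqref{eq:move}. Fix an integer $a>\epsilon^{-2\theta}$, and let $b$ be given by Proposition \ref{prop:slow}. For an integer $j\geq 1$ put
\[
L=Q+b+\theta j,\qquad\ell=UL,\qquad N=\lfloor a^j/\ell\rfloor,\qquad\kappa=\epsilon^L/2 .
\]
As $j\to\infty$, the ratio $\kappa^2N/\ell$ is comparable to $(a\epsilon^{2\theta})^j/j^2$, which tends to infinity. Fix $j$ so that $\kappa^2N\geq J\ell+1$. By Lemma \ref{lem:drift} it remains to verify \eqref{eq:gain}.

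Given $p$, take $\xi$ as in \eqref{eq:up} and put $q=pg^{\xi L}$. By \eqref{eq:move} there is $k\leq\ell$ with $\PP[w^p_k=q]\geq\epsilon^L$. Conditionally on $w^p_k=q$, Proposition \ref{prop:slow} shows that with probability at least $1/2$ we have $|\pi(q^{-1}w^p_t)|\leq L-Q$ for all $k\leq t\leq k+a^j$. This range of times contains $[\ell,N\ell]$, and throughout it \eqref{eq:equiv} gives
\[
\xi\pi(p^{-1}w^p_t)=L+\xi\pi(q^{-1}w^p_t)\geq Q .
\]
So $h(w^p_t)\geq h(p)+1$ at all these times, by \eqref{eq:up}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Moving $x_0$ changes $d_X$ by a bounded amount, which can be absorbed into $C$. So by Lemma \ref{lem:unify} we may assume that there is a relatively super-divergent element $g$.

Let $h=d_X(o,\cdot)$. Its increments along the chain are bounded independently of $o$. Given $p$, choose $\xi\in\{\pm1\}$ with $\xi\pi(p^{-1}o)\leq 0$. If $\xi\pi(y)\geq R$, then Lemma \ref{lem:axis} with $\{i,j\}=\{0,\xi R\}$ gives
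\[
h(py)=d_X(p^{-1}o,y)\geq d_X(p^{-1}o,1)+2E-E\geq h(p)+1 .
\]
Thus \eqref{eq:up} holds with $Q=R$. Proposition \ref{prop:climb} gives \eqref{eq:linear} with $C$ independent of $o$, and the case $p=o$ is the theorem.
\end{proof}

\section{Applications}\label{sec:appl}

As in \cite[Section 7]{GS}, we obtain Theorem \ref{thm:clt} by showing that a tame chain stays close to quasi-geodesics of $G$. The argument there relies on a lemma of \cite{MS} about acylindrical actions. We instead apply Proposition \ref{prop:climb} to a second function, and so use only the two assumptions. We keep $g$ and $x_0$ as in Lemma \ref{lem:unify}, choosing $g$ to be WPD under Assumption \ref{as:tree}.

\subsection{Walls}
We first show that a short path can cross a long stretch of the axis only in finitely many ways.

\begin{lemma}\label{lem:finite}
There is an integer $T\geq R$ such that $W^-=\{\pi\leq 0\}$ and $W^+=\{\pi\geq T\}$ satisfy:
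\begin{enumerate}
\item no edge of the Cayley graph joins $W^-$ to $W^+$;
\item for each $s$, only finitely many paths of length at most $s$ go from $W^-$ to $W^+$.
\end{enumerate}
Moreover, $g$ is WPD under either assumption.
\end{lemma}

\begin{proof}
Lemma \ref{lem:axis} gives $d_X(W^-,W^+)\geq d_X(1,g^T)-E$, so (1) holds for all large $T$. For (2), consider a path of length at most $s$ from $x\in W^-$ to $y\in W^+$.

Under Assumption \ref{as:div}, take $T>\theta$. The path meets $\NN_r(\langle g\rangle)$ for some $r=r(s)$, so it lies in some $g^kB(r+s)$. Since $\pi(x)\leq 0\leq\pi(y)$, equation \eqref{eq:equiv} gives $|k|\leq\max_{B(r+s)}|\pi|$. This leaves finitely many paths.

Under Assumption \ref{as:tree}, choose $N$ so that the common stabiliser $\Gamma$ of $gx_0$ and $g^{N+1}x_0$ is finite, and take $T\geq N+2$. By \eqref{eq:tree}, the vertices $x^{-1}gx_0$ and $x^{-1}g^{N+1}x_0$ lie in the finite subtree spanned by $B(s)x_0$. They determine the coset $\Gamma x$, so again there are finitely many paths.

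Finally, suppose that $u\in G$ moves both $g^{-N}x_0$ and $g^Nx_0$ by less than $c$. By Lemma \ref{lem:axis}, $|\pi(ug^{\pm N})\mp N|$ is bounded in terms of $c$. So if $N$ is large in terms of $c$, then $u$ carries a fixed path from $g^{-N}$ to $g^N$ to a path from $W^-$ to $W^+$. By (2) there are finitely many such $u$. After conjugating by $g^N$ this is the WPD condition at $x_0$, and it follows at other points by enlarging $c$.
\end{proof}

The following definition is modelled on the chains of curtains in \cite{PSZ}. A \emph{wall} is a pair $V=(V^-,V^+)$ of the form $pW=(pW^-,pW^+)$ or $(pW^+,pW^-)$, with $p\in G$. Its \emph{core} is $G\setminus(V^-\cup V^+)$. We write $V_1<V_2$ if $V_1^+\cup V_2^-=G$. In that case Lemma \ref{lem:finite}(1) gives
\begin{equation}\label{eq:nest}
\NN_1(V_1^-)\subseteq G\setminus V_1^+\subseteq V_2^-,\qquad\NN_1(V_2^+)\subseteq G\setminus V_2^-\subseteq V_1^+ .
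\end{equation}
A sequence $V_1<\dots<V_n$ \emph{separates} $x$ from $y$ if $x\in V_1^-$ and $y\in V_n^+$. By \eqref{eq:nest} its cores are then pairwise disjoint, and
\begin{equation}\label{eq:balls}
xB(i-1)\subseteq V_i^-,\qquad yB(n-i)\subseteq V_i^+ .
\end{equation}
Let $\omega(x,y)\geq 0$ be the greatest length of such a sequence. It is finite, since every path from $x$ to $y$ meets every core, and it is $1$-Lipschitz in $y$ by \eqref{eq:balls}.

\begin{lemma}\label{lem:walls}
For every tame chain there is $C$ such that $\PP[\omega(o,w^o_n)\leq n/C]\leq Ce^{-n/C}$ for all $o$ and $n$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:climb} it suffices to verify \eqref{eq:up} for $h=\omega(o,\cdot)$ and $Q=3T$. The set of walls is $G$-invariant, and it is unchanged when $(g,\pi)$ is replaced by $(g^{-1},-\pi)$. So we may assume that $p=1$ and $\pi(o)\leq 0$, and we take $\xi=1$. Let $\pi(y)\geq 3T$ and $n=\omega(o,1)$. Since $W^+\cup g^TW^-=G$, we have $g^TW<g^{2T}W$, and these two walls separate $o$ from $y$. This settles the case $n\leq 1$. Otherwise, let $V_1<\dots<V_n$ separate $o$ from $1$.

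\begin{claim}
$W^+\cap V_n^-=\emptyset$.
\end{claim}

\begin{proof}[Proof of Claim]
Since $1\in V_n^+$, a translate of Lemma \ref{lem:axis} gives $q\in G$ with $d_X(u,1)\geq d_X(u,q)+E$ for all $u\in V_n^-$. Suppose that $v\in W^+\cap V_n^-$. Apply Lemma \ref{lem:axis} to $o\in W^-$ and $v\in W^+$, and then the last inequality to $u=o$ and $u=v$. We get
\[
d_X(o,v)\geq d_X(o,1)+d_X(1,v)-E\geq d_X(o,q)+d_X(q,v)+E,
\]
which contradicts the triangle inequality.
\end{proof}

By the Claim and \eqref{eq:nest}, $W^+\subseteq V_{n-1}^+$. So $V_1<\dots<V_{n-1}<g^TW<g^{2T}W$, and $\omega(o,y)\geq n+1$.
\end{proof}

\subsection{Deviation from quasi-geodesics}
Two paths that cross the same walls at a definite rate must come close to each other. The following pigeonhole argument is in the spirit of \cite[Section 10]{MS}.

\begin{lemma}\label{lem:meet}
For each $\Lambda\geq 1$ the following holds for all sufficiently large integers $r$. Let $\beta$ be a path from $x$ to $y$, where $\omega(x,y)\geq 4r$, and let $\beta'$ be a path from $xB(r)$ to $yB(r)$. Suppose that together they have at most $\Lambda\,\omega(x,y)$ vertices, counted with multiplicity. Then some vertex of $\beta$ outside $xB(r)\cup yB(r)$ is within $r/2$ of $\beta'$.
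\end{lemma}

\begin{proof}
Take a longest sequence of walls separating $x$ from $y$, and delete $r$ walls at each end. At least half of the walls remain, so one of them, $V$, has a core that $\beta$ and $\beta'$ visit at most $2\Lambda$ times in total. By \eqref{eq:balls}, $xB(r)\subseteq V^-$ and $yB(r)\subseteq V^+$. Hence each of $\beta,\beta'$ has a subpath from $V^-$ to $V^+$ that passes through the core and has length at most $2\Lambda+1$. By Lemma \ref{lem:finite}(2), both subpaths lie in one translate of a finite set depending only on $\Lambda$. It suffices that $r$ be at least twice the diameter of this set.
\end{proof}

For $D\geq 1$, a \emph{$D$-quasi-geodesic} is a finite sequence $(\alpha_i)$ in $G$ with $|i-j|/D-D\leq d_G(\alpha_i,\alpha_j)\leq D|i-j|$.

\begin{theorem}[{cf.\ \cite[Theorem 1.4]{GS}}]\label{thm:dev}
Under either assumption, for every tame chain and every $D\geq 1$ there is $C'$ such that, for all $o\in G$, $0\leq k\leq n$ and $l\geq 0$,
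\[
\PP\big[d_G(w^o_k,\alpha)\geq l\ \text{ for some $D$-quasi-geodesic $\alpha$ from $o$ to $w^o_n$}\big]\leq C'e^{-l/C'}.
\]
\end{theorem}

\begin{proof}
Write $w_t=w^o_t$. Let $C\geq 1$ be as in Lemma \ref{lem:walls}, and let $r\geq 2(K+D)$ be as in Lemma \ref{lem:meet} for $\Lambda=3CKD^2$. Given $\alpha$, call a time $t$ \emph{close} if $d_G(w_t,\alpha)\leq r$. The times $0$ and $n$ are close.

\begin{claim}
There is $m_0=m_0(C,K,D,r)\geq 1$ such that consecutive close times $i<j$ with $j-i\geq m_0$ satisfy $\omega(w_i,w_j)\leq(j-i)/C$.
\end{claim}

\begin{proof}[Proof of Claim]
Put $m=j-i$. Join $w_i,\dots,w_j$ by geodesics to form a path $\beta$ of length at most $Km$. Do the same with the part of $\alpha$ running from a point $r$-close to $w_i$ to a point $r$-close to $w_j$. This gives a path $\beta'$ of length at most $D^2(Km+2r+D)$. For large $m$ the two paths have at most $3KD^2m$ vertices, and $m/C\geq 4r$. If $\omega(w_i,w_j)>m/C$, then Lemma \ref{lem:meet} applies. The vertex it provides is within $K$ of some $w_t$ with $i<t<j$. Then $d_G(w_t,\alpha)\leq K+r/2+D\leq r$, so $t$ is close, a contradiction.
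\end{proof}

We may assume that $l\geq r+Km_0$. If $d_G(w_k,\alpha)\geq l$, then $k$ lies strictly between consecutive close times $i<j$ with $j-i\geq(l-r)/K$. By the Claim, the event in the theorem therefore implies that $\omega(w_i,w_j)\leq(j-i)/C$ for some $i<k<j$ with $j-i\geq(l-r)/K$. By Lemma \ref{lem:walls} and the Markov property, this has probability at most $\sum_{m\geq(l-r)/K}mCe^{-m/C}$, which decays exponentially in $l$.
\end{proof}

\subsection{Central limit theorem}
We use four published results. In (c) and (d), $(Z_n)$ is a random walk on a finitely generated group $H$, driven by a measure $\mu$ as in Theorem \ref{thm:clt}, and $|x|=d_H(1,x)$.
\begin{enumerate}
\item[(a)] A group that has a loxodromic WPD element and is not virtually cyclic is acylindrically hyperbolic \cite[Theorem 1.2]{Osi}, and in particular non-amenable.
\item[(b)] Between quasi-isometric non-amenable finitely generated groups there is a bi-Lipschitz bijection \cite{Why}.
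\item[(c)] If $H$ is non-amenable, then $\sup_x\PP[Z_n=x]$ decays exponentially in $n$ \cite{Kes,Day}.
\item[(d)] If $|Z_k|+d_H(Z_k,Z_n)-|Z_n|$ has second moment bounded uniformly over $k\leq n$, then for some $L,\sigma\geq 0$ the law of $(|Z_n|-Ln)/\sqrt n$ converges to the centred Gaussian law of variance $\sigma^2$ \cite[Theorem 4.2]{MS}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Let $G$ be quasi-isometric to $H$ and satisfy one of the assumptions. Being virtually cyclic and being amenable are both invariant under quasi-isometry. So $G$ and $H$ are non-amenable, by Lemma \ref{lem:finite} and (a), and (b) gives a $D$-bi-Lipschitz bijection $\phi\colon H\to G$ for some $D$.

Then $\phi(Z_n)$ is a Markov chain on $G$, with transition probabilities $\mu(\phi^{-1}(x)^{-1}\phi^{-1}(y))$. It has bounded jumps, and it is non-amenable by (c). For fixed $s\in G$ the element $\phi^{-1}(p)^{-1}\phi^{-1}(ps)$ takes finitely many values as $p$ varies, and the walk reaches each of them with positive probability. Hence the chain is irreducible, and so tame.

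The map $\phi$ sends a geodesic $[1,Z_n]$ to a $D$-quasi-geodesic $\alpha$, and
\[
0\leq|Z_k|+d_H(Z_k,Z_n)-|Z_n|\leq 2d_H(Z_k,[1,Z_n])\leq 2D\,d_G(\phi(Z_k),\alpha).
\]
By Theorem \ref{thm:dev} the hypothesis of (d) holds. We have $L>0$ by (c), because balls in $H$ grow at most exponentially.

It remains to see that $\sigma>0$, for which we use idle steps (compare the lower bound on the variance in \cite[Section 4]{MS}). Choose $k\geq 1$ with $\mu^{*k}(1)>0$, and write $\mu^{*k}=(1-c)\delta_1+c\nu$ with $0<c<1$ and $\nu$ a probability measure. Then $Z_{kn}$ has the law of the $\nu$-walk at an independent time with binomial law $\mathrm{Bin}(n,c)$. Put $n'=n+\lfloor\sqrt n\rfloor$. By the de Moivre--Laplace local limit theorem, the total variation distance between $\mathrm{Bin}(n,c)$ and $\mathrm{Bin}(n',c)$ stays bounded away from $1$. The same then holds for the laws of $Z_{kn}$ and $Z_{kn'}$. But if $\sigma=0$, the ball of radius $Lk(n+\sqrt n/2)$ in $H$ contains $Z_{kn}$ with probability tending to $1$, and $Z_{kn'}$ with probability tending to $0$. This is a contradiction.
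\end{proof}

\end{document}
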